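# THEORETICAL BOUNDS ON THE WHOLE HIGGS SPECTRUM FROM SPONTANEOUSLY BROKEN SYMMETRIES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The general tree-level upper limit on the lightest Higgs mass is extended to every scalar that cannot decouple, for any compact symmetry group and any representation. These scalars are counted exactly. In a stable vacuum their masses obey a limit independent of the cubic couplings and of the number of fields. For one irreducible multiplet, the heaviest mass is at most 3/2 times the universal limit on the lightest, and this factor is optimal.

## 1. Introduction and Overview

A weakly coupled scalar sector that breaks a symmetry at a scale $v$ contains a state with $m^2\le\lambda v^2$, where $\lambda$ is a quartic coupling. This follows from the sum rules of Langacker, Weldon, Comelli and Espinosa, collected in Section 2 of Espinosa's 1996 lectures. Each sum rule tests the mass matrix along one direction, and two independent directions also limit the second lightest state. The lectures do not determine how many states are limited altogether, or how heavy those states can be.

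Later general results concern mostly Higgs doublets. Carrolo, Romão, Silva and Vazão showed that a doublet model with an exact symmetry has a decoupling limit precisely when its vacuum preserves that symmetry. Miró, Nebot and Queiroz showed that spontaneous CP violation keeps three neutral scalars and one charged scalar light for any number of doublets. They asked how far this extends to other potentials. I know of no limit on the heavier states that is uniform over groups and representations.

Section 2 shows that the number of scalars that cannot decouple, Goldstone bosons included, is the dimension $N$ of the space spanned by the symmetry-related vacua. Section 3 proves the main result. At a global minimum, for every $k\le N$,

$$
m_k\le\sqrt\lambda\,v\left[1+\sqrt{\frac{v^2}{4\delta_k^2}+\Big(1-\frac{\delta_k^2}{v^2}\Big)^2}\,\right].\tag{1.1}
$$

Here $\delta_k$ is the part of the vacuum expectation value (vev) that cannot be fitted into multiplets with fewer than $k$ components in total. The limit is attained at $\delta_k=v$ and is asymptotically attained as $\delta_k\to0$. Section 4 discusses some consequences.

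## 2. Limits from finite symmetry transformations

*2.1 Notation*

Let $\phi\in\mathbb R^n$ be canonically normalized real scalars. Their potential $V$ is a polynomial of degree at most four, invariant under a compact group $G\subset O(n)$. The group may be discrete or continuous, and may contain CP. Write the field at a minimum as $s+u$, with $s$ a $G$-singlet and $u\ne0$ orthogonal to all singlets. Define

$$
v=|u|,\qquad S={\rm span}\{gu:g\in G\},\qquad N=\dim S .
$$

The unbroken subgroup is called $K$. The normalized Haar average $\int dg\,g$ projects on the singlets. Hence $\int dg\,gu=0$, and $S$ contains no singlet.

Let $m_1\le\dots\le m_n$ be the masses, including Goldstone bosons. The mass matrix is written as a bilinear form $M^2(y,z)$. By the min-max principle, $m_k^2$ is at most the maximum of $M^2(y,y)$ over the unit vectors of any $k$-dimensional subspace. To obtain upper limits we may therefore restrict $V$ to $s+S$ and take $s$ as the origin. The restricted potential has no linear term, since $S$ has no singlet. We define $\lambda>0$ through its quartic part:

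$$
V_4(\phi)\le\frac\lambda8|\phi|^4\qquad(\phi\in S).\tag{2.1}
$$

With the smallest such $\lambda$, the Standard Model has $m_h^2=\lambda v^2$.

Finally, for $1\le k\le N$, let $\delta_k$ be the smallest distance from $u$ to a $G$-invariant subspace of $S$ of dimension less than $k$. These subspaces form a compact family and none contains $u$, so $0<\delta_k\le v$. If $S$ is irreducible, then $\delta_k=v$ for all $k$.

*2.2 A sum rule for every group element*

Put $d=gu-u$ and $p(t)=V(u+td)$. Both ends of this segment are minima of equal depth, so $p(0)=p(1)$ and $p'(0)=p'(1)=0$. Integration by parts gives

$$
M^2(d,d)=\int_0^1t(1-t)^2p''''(t)\,dt=2V_4(d)\le\frac\lambda4|d|^4 .\tag{2.2}
$$

For $g=e^{\epsilon\theta}$, the order $\epsilon^4$ of (2.2) is Weldon's sum rule, $M^2(\theta^2u,\theta^2u)=8V_4(\theta u)$. For $g=(-1)^{2T}$, with $T$ the weak isospin, it is the relation of Comelli and Espinosa.

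Now average over $G$. The matrix $C=\int dg\,(gu)(gu)^T$ has eigenvalues $c_1\ge\dots\ge c_N>0$ on $S$, and

$$
\int dg\,d\,d^T=C+uu^T,\qquad \int dg\,|d|^4=4v^4+4\int dg\,(u\cdot gu)^2\le8v^4 .
$$

Thus ${\rm Tr}(M^2C)\le2\lambda v^4$. If $\Pi$ projects on the $k-1$ lightest states, then $M^2\ge m_k^2(1-\Pi)$ and ${\rm Tr}(\Pi C)\le c_1+\dots+c_{k-1}$. Therefore

$$
m_k^2\le\frac{2\lambda v^4}{c_k+\dots+c_N},\qquad k\le N .\tag{2.3}
$$

This needs only a local minimum. By the integral form of (2.2), it also holds for non-polynomial $C^4$ potentials, with $3\lambda$ bounding the fourth directional derivatives on the convex hull of the orbit $Gu$.

No further state is limited. Let $P_\perp$ project on $S^\perp$ in the full field space, and add $\frac12\Lambda^2|P_\perp(\phi-s)|^2$ to the original potential. This term is invariant, non-negative and zero at the vacuum. It preserves the vevs, the quartic couplings and the stability of the vacuum, and it gives $m_{N+1}\ge\Lambda$ whenever $n>N$.

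**At fixed vevs and quartic couplings, exactly $N$ scalars cannot be made arbitrarily heavy.** Of these, $\dim G/K$ are Goldstone bosons of $G$.

*2.2 APPLICATION: Electroweak breaking*

Take $G=SU(2)_L\times U(1)_Y$ and a neutral vacuum. Among multiplets of the same type $(T,|Y|)$, a change of basis puts the whole vev into one. So $S$ consists of one complete multiplet for each type that has a vev, and $\delta_N$ is the smallest of these vevs. A septet with $Y=2$, for example, brings states of charge 3, 4 and 5 with bounded masses. The infinitesimal sum rules reach only charge 2.

For doublets with a family or CP symmetry, let $\ell$ be the complex dimension spanned by the images of the vector of vevs. Then $N=4\ell$. Exactly $2\ell-1$ physical neutral scalars and $\ell-1$ charged pairs have bounded masses. The case $\ell=1$ is the criterion of Carrolo et al., and spontaneously broken CP alone gives $\ell=2$, the result of Miró et al.

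*2.3 The lightest state*

Let $m_*$ be the lightest mass in the directions normal to the orbit, and let $d_\perp$ be the normal part of $d$. Equation (2.2) gives $m_*|d_\perp|\le\frac12\sqrt\lambda\,|d|^2$. Since $u$ is normal and $u\cdot d=-|d|^2/2$, we recover $m_*\le\sqrt\lambda\,v$.

Letting $d\to0$ shows that the normal curvatures of the orbit are at most $\sqrt\lambda/m_*$. Petrunin proved that a closed connected submanifold of a ball of radius $v$, with normal curvatures below $2/(\sqrt3v)$, is homeomorphic to a sphere. Hence

$$
m_*^2\le\tfrac34\lambda v^2\tag{2.4}
$$

whenever the components of $G/K$ have positive dimension and are not homeomorphic to spheres.

## 3. Limits from absolute stability

The limit (2.3) weakens for large multiplets. For irreducible $S$ it reads $m_N^2\le2N\lambda v^2$. We now remove the dependence on $N$ by assuming that the vacuum is a global minimum.

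Normalize $V(u)=0$, so that $V\ge0$. In the derivations we rescale fields and potential to set $\lambda=v=1$. Write the quadratic part of $V$ as $\frac12H(\phi,\phi)$, and define

$$
\kappa=\sqrt{2V(0)},\qquad \alpha=V_4(u),\qquad \eta=\tfrac14-2\alpha\ge0 .
$$

*3.1 The potential on a plane*

By a theorem of Hilbert, a non-negative polynomial of degree at most four in two variables is a sum of squares of polynomials of degree at most two. This fails for more variables, so we work on one plane at a time. On any plane in $S$ containing the origin and $u$,

$$
V=\tfrac12|q(\phi)|^2,\qquad q(\phi)=q_0+A\phi+\tfrac12B(\phi,\phi).\tag{3.1}
$$

Here $q$ takes values in an auxiliary Euclidean space, $A$ is linear, and $B$ is symmetric and bilinear. (For $N=1$ use the line through $u$.) The map $q$ depends on the plane, but $|q_0|=\kappa$ does not.

Comparing terms of degree one, two and four gives

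$$
q_0\cdot Ay=0,\qquad H(y,y)=|Ay|^2+q_0\cdot B(y,y),\qquad |B(y,y)|\le|y|^2 .\tag{3.2}
$$

Applying $4B(y,z)=B(y+z,y+z)-B(y-z,y-z)$ to unit vectors then gives

$$
|B(y,z)|\le|y|\,|z| .\tag{3.3}
$$

The condition $q(u)=0$ reads $B(u,u)=-2q_0-2Au$. Since $|B(u,u)|^2=8\alpha$,

$$
q_0\cdot B(u,u)=-2\kappa^2,\qquad \kappa^2+|Au|^2=2\alpha,\qquad H(u,u)=2\alpha-3\kappa^2 .\tag{3.4}
$$

In particular $\kappa\le\frac12$. Every direction lies in some such plane, so (3.2) gives $H\ge-\frac12$ on all of $S$.

Because $q(u)=0$, the mass matrix on the plane is

$$
M^2(y,y)=|Ay+B(u,y)|^2 .\tag{3.5}
$$

Let $w$ be a unit vector orthogonal to $u$. We bound the three entries of $M^2$ in the basis $(u,w)$.

For the radial entry, (3.4) and (3.5) give

$$
M^2(u,u)=|Au+2q_0|^2=2\alpha+3\kappa^2\le1 .\tag{3.6}
$$

For the transverse entry, put $b=\frac12[B(u,u)+B(w,w)]$. Evaluating $B$ on $(u\pm w)/\sqrt2$ shows that $|b\pm B(u,w)|\le1$, and hence $|b|^2+|B(u,w)|^2\le1$. By (3.2) and (3.4),

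$$
|Aw|^2=H(w,w)-2q_0\cdot b-2\kappa^2\le H(w,w)+\tfrac12|b|^2 .
$$

For any $\mu\ge\frac12$ it follows that

$$
M^2(w,w)\le(1+\mu)\left[\frac{|Aw|^2}\mu+|B(u,w)|^2\right]\le(1+\mu)\left[1+\frac{H(w,w)}\mu\right].\tag{3.7}
$$

For the mixed entry, let $V_3$ be the cubic part of $V$. Euler's identity gives $M^2u=Hu+2\nabla V_3(u)+3\nabla V_4(u)$. The minimum condition $Hu+\nabla V_3(u)+\nabla V_4(u)=0$ eliminates $V_3$:

$$
M^2(u,w)=\omega-H(u,w),\qquad \omega=w\cdot\nabla V_4(u)=\tfrac12B(u,u)\cdot B(u,w).\tag{3.8}
$$

By (3.3), the Gram matrix of $B(u,u)$ and $B(u,w)$ is at most the identity. Therefore

$$
\omega^2\le\tfrac14(1-8\alpha)\big(1-|B(u,w)|^2\big)\le\eta .\tag{3.9}
$$

The resulting bounds on $M^2$ and $\omega$ no longer involve $q$. They hold for every unit $w\perp u$ in $S$.

*3.2 The mass parameters*

Let $h$ be the $k$-th smallest eigenvalue of $H$ on $S$. Split $u=x+\psi$, where $x$ is the projection on the eigenspaces with eigenvalue strictly below $h$. Since $H$ commutes with $G$, these eigenspaces form an invariant subspace of dimension less than $k$. Thus $\delta\equiv|\psi|\ge\delta_k$, and

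$$
h\delta^2\le H(\psi,\psi)=H(u,u)-H(x,x).\tag{3.10}
$$

If $x\ne0$, put $e=x/|x|$ and use (3.1) on a plane containing $e$ and $u$. From $e\cdot u=\sqrt{1-\delta^2}$ we get $|e+u|\,|e-u|=2\delta$. Then (3.2)–(3.4) give

$$
H(e,e)\ge q_0\cdot B(e,e)=-2\kappa^2+q_0\cdot B(e+u,e-u)\ge-2\kappa^2-2\kappa\delta .
$$

Insert this in (3.10), with $|x|^2=1-\delta^2$:

$$
\begin{aligned}
h\delta^2&\le2\alpha-3\kappa^2+(1-\delta^2)(2\kappa^2+2\kappa\delta)\\
&\le2\alpha-\kappa^2+2\kappa\delta(1-\delta^2)\\
&\le2\alpha+\delta^2(1-\delta^2)^2 .
\end{aligned}
$$

This also holds for $x=0$, where $\delta=1$.

The function $F(\delta)=1/(4\delta^2)+(1-\delta^2)^2$ decreases on $(0,1]$, and $F(1)=\frac14$. From now on set $\mu=\sqrt{F(\delta_k)}\ge\frac12$. We have shown that

$$
h\le F(\delta)-\frac\eta{\delta^2}\le\mu^2-\eta .\tag{3.11}
$$

*3.3 The $k$-th mass*

Let $L$ be the sum of the eigenspaces of $H$ with eigenvalue at most $h$. The trial space

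$$
W=\mathbb Ru\oplus(L\cap u^\perp)
$$

has dimension at least $k$. We show that $(1+\mu)^2-M^2$ is non-negative on $W$. On $\mathbb Ru$ this follows from (3.6). It remains to check the plane spanned by $u$ and an arbitrary unit vector $w\in L\cap u^\perp$.

The form $R(y,z)=h\,y\cdot z-H(y,z)$ is non-negative on $L$. Also $R(\psi,w)=0$, because each component of $\psi$ either has eigenvalue $h$ or is orthogonal to $L$. Hence $-H(u,w)=R(u,w)=R(x,w)$, and (3.8) becomes

$$
M^2(u,w)=\omega+R(x,w).
$$

Put $\Delta=\mu^2-H(w,w)$. Equations (3.9) and (3.11), together with $H\ge-\frac12$, give

$$
\omega^2+R(w,w)\le\Delta,\qquad R(x,x)\le\mu^2+\tfrac12 .
$$

The Cauchy–Schwarz inequality now yields

$$
[M^2(u,w)]^2\le[1+R(x,x)]\,[\omega^2+R(w,w)]\le(\mu^2+\tfrac32)\Delta .\tag{3.12}
$$

For the diagonal entries, (3.6) and (3.7) give

$$
(1+\mu)^2-M^2(u,u)\ge\mu(\mu+2),\qquad (1+\mu)^2-M^2(w,w)\ge\frac{1+\mu}\mu\,\Delta .
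$$

Both are non-negative, and their product is at least $(\mu^2+3\mu+2)\Delta$. By (3.12) the determinant is non-negative as well. So $M^2\le(1+\mu)^2$ on $W$, and $m_k\le1+\mu$. Restoring units, we obtain the main result.

**At a global minimum of any $G$-invariant potential of degree at most four, and for every $k\le N$,**

$$
\boxed{\;m_k\le\sqrt\lambda\,v\left[1+\sqrt{\frac{v^2}{4\delta_k^2}+\Big(1-\frac{\delta_k^2}{v^2}\Big)^2}\,\right]\le\sqrt\lambda\left(\frac{v^2}{2\delta_k}+v+\delta_k\right).\;}\tag{3.13}
$$

For $k=N$ the trial space is all of $S$. The min-max principle can then be applied in each sector of $K$, so the $N$ states below the limit can be chosen with the quantum numbers of $S$.

*3.3 APPLICATION: One irreducible multiplet*

If a single irreducible multiplet carries the non-singlet vev, then $\delta_N=v$ and (3.13) becomes

$$
m_N\le\tfrac32\sqrt\lambda\,v .\tag{3.14}
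$$

When the model has no other scalars, this bounds its heaviest state.

**Exercise.** Check (3.14) for a unit direction $w\perp u$ without using Hilbert's theorem.

*Solution.* Here $H$ equals $h$ times the identity. With $V_0=V(0)$, the part of $V(Xu+Yw)$ even in $Y$ has the form

$$
(X-1)^2(\alpha X^2+2V_0X+V_0)+Y^2(\tfrac12h+\sigma X+\beta X^2)+\gamma Y^4,\qquad h=2\alpha-6V_0 ,
$$

and $M^2(w,w)=h+2\sigma+2\beta$. Put $p_\pm=(-u\pm\sqrt3w)/2$ and $n_\pm=(u\pm w)/\sqrt2$. Then

$$
M^2(w,w)+18V_0+\tfrac83[V(p_+)+V(p_-)]=6[V_4(u)+V_4(n_+)+V_4(n_-)],
$$

since both sides equal $9\alpha+3\beta+3\gamma$. Every term on the left is non-negative, and the right side is at most $9/4$.

*3.4 Optimality*

Take an $SU(3)$ octet $\Phi$, with $|\phi|^2=2\,{\rm Tr}\,\Phi^2$ and

$$
V=\frac\lambda8\Big[|\phi|^4-8\sqrt3\,a\,v\,{\rm Tr}\,\Phi^3+(3a-2)v^2|\phi|^2+(1-a)v^4\Big].
$$

Any $\Phi$ can be rotated to the form $X\,{\rm diag}(-1,-1,2)/(2\sqrt3)+Y\,{\rm diag}(1,-1,0)/2$. With $z=X+iY$,

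$$
V=\frac\lambda8\Big[a\,|z^2-v\bar z|^2+(1-a)(|z|^2-v^2)^2\Big].
$$

For $0\le a\le1$, the point $z=v$ is a global minimum that breaks $SU(3)\to U(2)$. The physical singlet and triplet have

$$
m_{\bf 1}^2=\tfrac14(4-3a)\lambda v^2,\qquad m_{\bf 3}^2=\tfrac94a\lambda v^2 .
$$

The value $a=1$ saturates (3.14), and $a=\frac13$ saturates (2.4). For $1<a<\frac43$ the vacuum is metastable and violates (3.14). The stability assumption therefore cannot be dropped.

For small $\delta_k$, take an electroweak doublet $\Phi\in\mathbb C^2$ and a triplet $\Sigma\in{\rm Sym}^2\mathbb C^2$, with $|\phi|^2=|\Phi|^2+|\Sigma|^2$. For $0<\epsilon<1$ and $0<\delta\le v/\sqrt2$, let

$$
V=\frac\lambda8\Big[(1-\epsilon)|f\Sigma-\Phi\otimes\Phi|^2+\epsilon(|\phi|^2-v^2)^2\Big],\qquad f=\frac{v^2-\delta^2}\delta .
$$

This satisfies (2.1). Its global minima have $|\phi|=v$ and $|\Sigma|=\delta$, so $\delta_k=\delta$ for $5\le k\le10$. On the six triplet directions $M^2\ge\frac14(1-\epsilon)\lambda f^2$. Hence

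$$
m_k\ge\sqrt{(1-\epsilon)\lambda}\;\frac{v^2-\delta^2}{2\delta},\qquad 5\le k\le10 .
$$

The ratio of these masses to the limit (3.13) tends to one as $\epsilon\to0$ and $\delta/v\to0$. I do not claim that (3.13) is optimal at intermediate values of $\delta_k$.

*3.5 A limit fixed by the breaking pattern*

Some states remain at the breaking scale whatever the ratios of the vevs. Let $D(G,K)$ be the smallest dimension of a real representation of $G$ containing a vector whose stabilizer is exactly $K$.

Return to $\lambda=v=1$. Let $L_0$ be the sum of the eigenspaces of $H$ with eigenvalue at most $\frac32$, and let $x_0$ be the projection of $u$ on $L_0$. Every element of $K$ fixes $x_0$. Conversely, suppose $gx_0=x_0$, so that $d=gu-u$ is orthogonal to $L_0$. On a plane containing $u$ and $gu$,

$$
0=q(gu)-q(u)=Ad+\tfrac12B(d,gu+u).
$$

Then $|Ad|\le|d|$ by (3.3), and $H(d,d)\le\frac32|d|^2$ by (3.2). Since $d\perp L_0$, this forces $d=0$. The stabilizer of $x_0$ is therefore $K$, and $\dim L_0\ge D(G,K)$.

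For a unit vector $y\in L_0$, (3.2) gives $|Ay|^2\le2$, and (3.5) gives $M^2(y,y)\le(1+\sqrt2)^2$. Thus

$$
m_k\le(1+\sqrt2)\sqrt\lambda\,v\qquad\text{for }k\le D(G,K).\tag{3.15}
$$

The range of $k$ cannot be extended. The minimal representation with $V=\frac\lambda8(|\phi|^2-v^2)^2$ is an allowed model and has no further scalars.

## 4. Implications

Table 1 collects the limits.

| States | Assumption | Upper limit on $m/(\sqrt\lambda\,v)$ |
|---|---|---|
| Lightest non-Goldstone | local minimum | $1$, or $\sqrt3/2$ in case (2.4) |
| $k\le N$ | local minimum | from (2.3) |
| $k\le N$ | global minimum | $1+\sqrt{F(\delta_k/v)}$ |
| $k\le N$, irreducible $S$ | global minimum | $3/2$ |
| $k\le D(G,K)$ | global minimum | $1+\sqrt2$ |
| $k>N$ | either | none |

**Table 1:** Limits on the scalar spectrum.

Numerical values follow from tree-level unitarity. Neglecting gauge couplings, a real field with $V_4=\lambda\phi^4/8$ has the high-energy partial wave $a_0=-3\lambda/32\pi$. Requiring $|a_0|\le\frac12$ in every direction allows the choice $\lambda=16\pi/3$. For the electroweak group $v\le246$ GeV, so the unit $\sqrt\lambda\,v$ is at most about 1 TeV.

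The uniformity matters most in unified models, whose large multiplets have many independent couplings. Consider a stable vacuum in which a **75** breaks $SU(5)$ to the Standard Model. The quadratic Casimir is 8, so the twelve heavy vectors satisfy $12M_X^2=8g^2v^2$. By (3.14), all 63 physical scalars obey

$$
m^2\le\frac{27\lambda}{8g^2}M_X^2\le\frac{9}{2\alpha_G}M_X^2,\qquad \alpha_G=\frac{g^2}{4\pi}.
$$

For $\alpha_G=1/40$ this gives $m<13.5\,M_X$, without minimizing the potential.

The same breaking pattern has $D(G,K)=24$, because the smaller non-trivial irreducible representations contain no Standard Model singlet. By (3.15), any Higgs content that realizes it at a global minimum has at least twelve physical scalars below $(1+\sqrt2)\sqrt\lambda\,v$.

All these statements are at tree level. They also use the largest quartic coupling on $S$. In a particular model, the direction-dependent equality (2.2), which contains the Weldon and Comelli–Espinosa sum rules, can give stronger limits on individual states.

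## 5. References

*5.1 Sections 1 and 2*

The limits extended here are presented in Section 2 of

- Espinosa, J.R., *Surveys High Energ. Phys.* **10**, 279 (1997) [hep-ph/9606316].

They were obtained in

- Langacker, P. and Weldon, H.A., *Phys. Rev. Lett.* **52**, 1377 (1984); Weldon, H.A., *Phys. Lett.* **B146**, 59 (1984).
- Comelli, D. and Espinosa, J.R., *Phys. Lett.* **B388**, 793 (1996). Section 2.2 builds on their use of a parity transformation and on their counting of light states by independent directions.

On decoupling and exact symmetries in multi-Higgs models, see

- Haber, H.E. and Nir, Y., *Nucl. Phys.* **B335**, 363 (1990).
- Faro, F., Romão, J.C. and Silva, J.P., *Eur. Phys. J.* **C80**, 635 (2020); Carrolo, S., Romão, J.C., Silva, J.P. and Vazão, F., *Phys. Rev.* **D103**, 075026 (2021).

Bounded masses due to spontaneous CP violation, or to a second minimum, are studied in

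- Nebot, M., *Phys. Rev.* **D102**, 115002 (2020); Nierste, U., Tabet, M. and Ziegler, R., *Phys. Rev. Lett.* **125**, 031801 (2020).
- Miró, C., Nebot, M. and Queiroz, D., *Phys. Rev.* **D111**, L111703 (2025).
- Camacho, J.M. et al., arXiv:2605.15270 and arXiv:2606.02710.

Relating masses to pairs of stationary points is a familiar method in doublet models:

- Ferreira, P.M., Santos, R. and Barroso, A., *Phys. Lett.* **B603**, 219 (2004).

For unitarity limits on singly and doubly charged scalars in general representations, see

- Grinstein, B., Murphy, C.W., Pirtskhalava, D. and Uttayarat, P., arXiv:1401.0070.

The sphere theorem behind (2.4) is proved in

- Petrunin, A., *Veronese minimizes normal curvatures*, arXiv:2408.05909.

*5.2 Section 3*

The sum-of-squares theorem is due to

- Hilbert, D., *Math. Ann.* **32**, 342 (1888).

That a fixed triplet vev limits the triplet mass is known in specific models, for example

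- Chivukula, R.S., Christensen, N.D. and Simmons, E.H., *Phys. Rev.* **D77**, 035001 (2008).

Equation (3.15) makes quantitative the expectation that the multiplets needed for a breaking lie at its scale. That expectation underlies the extended survival hypothesis:

- del Aguila, F. and Ibáñez, L.E., *Nucl. Phys.* **B177**, 60 (1981); Mohapatra, R.N. and Senjanović, G., *Phys. Rev.* **D27**, 1601 (1983).

*5.3 Section 4*

The unitarity argument follows

- Lee, B.W., Quigg, C. and Thacker, H.B., *Phys. Rev.* **D16**, 1519 (1977).
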